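\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\up}{\upsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hu}{\widehat{\upsilon}}
\newcommand{\bx}{\boxtimes}

\title{Non-commutative frame theory beyond the \'etale case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudryavtseva and Lawson proved that restriction quantal frames are dual to \'etale localic categories, the morphisms being a special class of functors. We extend this duality to arbitrary functors, and to all localic categories whose domain, range and shear maps are open. Every \'etale category and every open groupoid is of this kind. On the algebraic side, the unit and the partial isometries are replaced by approximate ones. Multiplicativity, which earlier non-\'etale correspondences take as an axiom, is shown to be equivalent to firmness, $Q\otimes_QQ\cong Q$. In particular, this identifies the multiplicative open quantal frames of Protin and Resende. We prove that each of our quantal frames has a unique firm completion, and deduce that our categories are classified by the complete models of a first-order theory. A one-sided version of the duality covers the source-\'etale localic categories as well.
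\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}
This paper has two aims. The first is to carry the Duality Theorem of Kudryavtseva and Lawson \cite{KL} beyond \'etale categories. Their theorem, which builds on Resende's work on groupoids \cite{Re}, identifies complete restriction monoids with restriction quantal frames, and identifies these, contravariantly, with \'etale localic categories. No non-discrete group is \'etale, and neither are most Lie groupoids or the open groupoids that represent toposes \cite{JT}.

The obstacle is a condition called \emph{multiplicativity}. The product of a quantal frame $Q$ with frame of projections $E$ defines a map of locales only if the right adjoint of $Q\otimes_EQ\to Q$ preserves joins. Previous work has dealt with this in two ways. One line of research keeps the domain map \'etale, so that everything can be glued from local sections. Its most general result is the equivalence of Cockett and Garner \cite{CG} between join restriction categories and source-\'etale internal categories with cofunctors; see \cite{GRW,Ku} for later developments. The other line allows open maps and postulates multiplicativity. This is done in the Correspondence Theorem of \cite{KL}, and in the descriptions of open groupoids by Protin and Resende \cite{PR} and by Quijano and Resende \cite{QR}. Protin and Resende point out that multiplicativity does not follow from their elementary axioms, and give conditions for it that are sufficient but not necessary.

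Our starting point is the definition of a partial isometry in \cite{KL}, one half of which says that $y\leq x$ implies $x\lambda(y)=y$. We ask only that $x\lambda(y)\leq vy$, where $v$ is thought of as a neighbourhood of the identity arrows. If there are enough such elements $x$, then the right adjoint above preserves joins up to an error $v$, which can be placed on either side. Playing the two sides against each other removes the error, provided that $Q\otimes_QQ\cong Q$. This last property, called \emph{firmness}, is a standard substitute for an identity element in the Morita theory of rings and semigroups \cite{LMR}. Unital quantales are firm, which explains why the issue is invisible in the \'etale case.

The second aim is to remove the restriction on morphisms. The duality of \cite{KL} uses localic sheaf functors, and between discrete monoids these are just the isomorphisms. Ours uses all functors.

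Two limits should be stated. We work only with locales and with functors, so the results of \cite{CG} on other base categories and on cofunctors are not subsumed. Also, our first-order classification (Theorem \ref{th:int3}) concerns objects only.

\subsection{Outline of the paper}
The \emph{shear maps} of a localic category are
\[
\sigma(\alpha,\beta)=(\alpha\beta,\beta)\quad\text{and}\quad\tau(\alpha,\beta)=(\alpha,\alpha\beta).
\]
They take composable pairs to pairs with a common domain and to pairs with a common range, respectively. Borrowing a word from the theory of transformation groups \cite{Ef}, we call the category \emph{microtransitive} if the domain map $d$, the range map $r$, and $\sigma$ and $\tau$ are open.

\'Etale categories are microtransitive, because their shear maps are \'etale. So are open groupoids, whose shear maps are isomorphisms. The class is closed under finite products and under passing to open subcategories containing all identities. It contains, for example, the monoid of non-singular matrices over $\mathbb{Z}_p$ and the non-cancellative monoid of maps $z\mapsto cz^n$ of the circle, where $|c|=1$ and $n\geq1$.

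In Section \ref{s:mult} we define \emph{approximate restriction quantal frames} by elementary axioms and prove the result on which the rest depends.

\begin{theorem}[Multiplicativity Theorem]\label{th:int1}
An approximate restriction quantal frame is multiplicative if and only if it is firm.
\end{theorem}

Section \ref{s:corr} matches the firm ones with the microtransitive categories. The main work there is an open mapping theorem for $\sigma$. Morphisms are added in Section~\ref{s:dual}, which gives our main result.

\begin{theorem}[Duality Theorem]\label{th:int2}
The category of firm approximate restriction quantal frames and lax morphisms is dually equivalent to the category of microtransitive localic categories and all functors. The unital objects are precisely the restriction quantal frames, and they correspond to the \'etale localic categories.
\end{theorem}

In Section \ref{s:compl} we describe the objects that are not firm. This allows us to trade firmness for an elementary axiom, that of being \emph{reduced}.

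\begin{theorem}[Completion Theorem]\label{th:int3}
Every approximate restriction quantal frame $Q$ is a dense quotient of a firm one, which is unique up to isomorphism and is given by $Q\otimes_QQ$. Up to isomorphism, microtransitive localic categories are in bijection with reduced approximate restriction quantal frames.
\end{theorem}

Section \ref{s:gpd} applies these results to the open quantal frames of \cite{PR}.

\begin{theorem}[Groupoid Theorem]\label{th:int4}
An open quantal frame is the quantale of an open localic groupoid if and only if it is firm. Every open quantal frame is a dense quotient of the quantale of an open localic groupoid, unique up to isomorphism.
\end{theorem}

Finally, in Section \ref{s:one} we drop the assumptions on $r$ and $\tau$, so as to include all source-\'etale localic categories. Firmness must then be strengthened, as Example~\ref{ex:one} shows.

\begin{theorem}[One-sided Duality Theorem]\label{th:int5}
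The category of right approximate restriction quantal frames that have a firm core, with lax morphisms, is dually equivalent to the category of localic categories with $d$ and $\sigma$ open, with all functors.
\end{theorem}

\subsection{Preliminaries}
We follow the notation of \cite{KL} where possible.

\smallskip
\noindent{\bf Frames and open maps.}
A \emph{sup-map} is a map preserving all joins. The frame of a locale $X$ is $O(X)$. A locale map $p$ is \emph{open} if $p^*$ has a left adjoint $p_!$ satisfying the Frobenius condition $p_!(a\wedge p^*(b))=p_!(a)\wedge b$. We use three facts from \cite{JT}. Open maps and open surjections are stable under pullback. Open surjections are regular epimorphisms. The pushout of frames $A\leftarrow E\to B$ is the tensor product $A\otimes_EB$ of $E$-modules, with $(a\otimes b)\wedge(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. Note also that if $ps$ is open and $s$ is surjective then $p$ is open, with $p_!=(ps)_!s^*$.

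\smallskip
\noindent{\bf Points.}
Routine facts are checked with generalized points, as in \cite{Mo}. A \emph{point} of $X$ is a locale map $\alpha\colon Y\to X$, and $\alpha\in a$ means $\alpha^*(a)=1$. A statement holds \emph{locally} if it holds after composing with each member of a jointly surjective family of open maps into $Y$. Membership and equality can be tested locally. If $p$ is open, then $\alpha\in p_!(a)$ if and only if locally $\alpha=p\beta$ for some $\beta\in a$.

\smallskip
\noindent{\bf Localic categories.}
A localic category $C$ has locales $C_1$ of arrows and $C_0$ of objects, and structure maps $u,d,r,m$. The product $\alpha\beta=m(\alpha,\beta)$ is defined when $d\alpha=r\beta$, and $C_2$ is the locale of such pairs. Functors are internal functors. We write $C_1\times_dC_1$ for the codomain of $\sigma$, and $z\times y$ for its basic opens.

\smallskip
\noindent{\bf Quantales.}
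Quantales need not be unital, and $1$ denotes the top element. A \emph{quantal frame} is a quantale whose lattice is a frame. Let $G$ be a subquantale of $Q$ and $M$ a sup-lattice. A map $B\colon G\times Q\to M$ is a \emph{balanced bimorphism} if it preserves joins in each variable and $B(ab,c)=B(a,bc)$. The universal one has codomain $G\otimes_GQ$. We call $Q$ \emph{firm} if multiplication induces an isomorphism $Q\otimes_QQ\to Q$.

\section{The Multiplicativity Theorem}\label{s:mult}

In this section we set up the axioms and prove Theorem \ref{th:int1}.

\subsection{Approximate restriction quantal frames}
Let $Q$ be a quantal frame, $E$ a frame, and $d^*,r^*\colon E\to Q$ frame maps. The letters $f,g$ always denote elements of $E$. Put $af=a\wedge d^*(f)$ and $fa=r^*(f)\wedge a$, so that $d^*(f)=1f$ and $r^*(f)=f1$. We assume that
\begin{equation}\label{eq:based}
(fa)b=f(ab),\qquad(af)b=a(fb),\qquad(ab)f=a(bf).
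\end{equation}
Let $\up\colon Q\to E$ be a map. One should think of $\up(v)$ as the set of objects whose identity arrow lies in $v$. Consider the following axioms.
\begin{enumerate}
\item[(AR1)] $\up(a\wedge b)=\up(a)\wedge\up(b)$ and $\up(f1)=\up(1f)=f$.
\item[(AR2)] $a=\bigvee\{\up(v)x\colon vx\leq a\}=\bigvee\{x\up(v)\colon xv\leq a\}$.
\item[(AR3)] If $c\leq ab$ then $c=\bigvee\{xy\colon x\leq a,\ y\leq b,\ xy\leq c\}$.
\item[(AR4)] $d^*$ has a left adjoint $\lambda$, with $\lambda(af)=\lambda(a)\wedge f$ and $\lambda(ab)=\lambda(\lambda(a)b)$.
\end{enumerate}
The bimodule structure and the unit laws (AR2) are adapted from \cite{PR,QR}, where there is also an involution. We do not assume that $\up$ preserves joins.

For $v\in Q$, call $x\in Q$ a \emph{right $v$-isometry} if
\[
y\leq x\quad\text{implies}\quad x\lambda(y)\leq vy.
\]
The right $v$-isometries form an order ideal, which grows with $v$. We say that $Q$ is a \emph{right approximate restriction quantal frame} if it satisfies (AR1)--(AR4) and
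\begin{enumerate}
\item[(AR5)] $\up(v)1$ is a join of right $v$-isometries, for every $v\in Q$.
\end{enumerate}

The \emph{dual} of a statement is obtained by reversing products and exchanging $d^*$ with $r^*$. The dual of $\lambda$ is written $\rho$. Thus $x$ is a \emph{left $v$-isometry} if $y\leq x$ implies $\rho(y)x\leq yv$. A \emph{$v$-isometry} is both a left and a right one. An \emph{approximate restriction quantal frame} satisfies (AR1)--(AR5), the duals of (AR4) and (AR5), and
\begin{enumerate}
\item[(AR6)] $\up(v)=\bigvee\{\up(w)\colon ww\leq v\text{ and }w\text{ is a }v\text{-isometry}\}$.
\end{enumerate}
This notion is self-dual.

The following consequences of (AR1), (AR2) and (AR4) will be used freely:
\[
\up(v)a\leq va,\quad a\up(v)\leq av,\quad\up(fag)=f\wedge\up(a)\wedge g,\quad a=a\lambda(a),\quad\up(a)\leq\lambda(a).
\]
It follows that $\up(w)=\up(\up(w)w)\leq\up(ww)$, and that every element of $Q$ is a join of products.

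\begin{lemma}\label{lem:crit}
Assume {\em (AR1), (AR2)} and {\em (AR4)}. Suppose that, for all $v,a,b$, the element $\up(v)ab$ is a join of right $v$-isometries $xy$ with $x\leq a$ and $y\leq b$. Then {\em (AR3)} and {\em (AR5)} hold.
\end{lemma}

\begin{proof}
For (AR5) take $a=b=1$. For (AR3), let $c\leq ab$ and $vc'\leq c$. Then $\up(v)c'\leq\up(v)ab$, so $\up(v)c'$ lies below the join of the elements $c'\wedge xy$, with $x,y$ as in the statement. Putting $f=\lambda(c'\wedge xy)$ we get $c'\wedge xy\leq x(yf)\leq vc'\leq c$. Now apply (AR2) to $c$.
\end{proof}

Let $T=Q\otimes_EQ$ be the pushout of $d^*$ and $r^*$, in which $af\otimes b=a\otimes fb$. The frame $E$ acts on it by $f(a\otimes b)g=fa\otimes bg$. Multiplication induces a sup-map $\mu\colon T\to Q$, whose right adjoint is
\[
m^*(c)=\bigvee\{x\otimes y\colon xy\leq c\}.
\]
As in \cite{Re}, we call $Q$ \emph{multiplicative} if $m^*$ is a sup-map. From $x\otimes y=x\otimes\lambda(x)y$ and (AR4) we obtain
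\begin{equation}\label{eq:supp}
x\otimes y=x\otimes y\lambda(xy),\qquad\text{and hence}\qquad m^*(cg)=m^*(c)g.
\end{equation}

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $Q$ be a right approximate restriction quantal frame.
\begin{enumerate}
\item If $z$ is a right $v$-isometry, $x\vee xw\leq z$, and $y$ is a right $w$-isometry, then $xy$ is a right $v$-isometry.
\item $\up(v)a\otimes b$ is a join of elements $x\otimes y$ such that $x\leq\up(v)a$, $y\leq b$, and $xy$ is a right $v$-isometry.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c\leq xy$. Both sides of the required inequality $xy\lambda(c)\leq vc$ preserve joins in $c$. By (AR3) we may therefore assume $c=x'y'$ with $x'\leq x$ and $y'\leq y$. We may also assume $y'=\lambda(x')y'$, so that $\lambda(c)=\lambda(y')$. Then
\[
xy\lambda(c)\leq xwy'\leq z\lambda(x')y'\leq vx'y'.
\]

(2) By (AR5), $\up(v)a$ is a join of right $v$-isometries $z$. By (AR2), each $z$ is a join of elements $x$ with $x=x\up(w)$ and $xw\leq z$ for some $w$. By (AR5) again, $x\otimes b=x\otimes\up(w)b$ is a join of elements $x\otimes y$ with $y\leq b$ a right $w$-isometry. Now use (1).
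\end{proof}

\subsection{Approximate sup-maps}
In this subsection $Q$ is an approximate restriction quantal frame. Let $L$ be a frame with two frame maps from $E$, which act by meets and are written on the left and on the right. Examples are $T$, and $E$ itself. A monotone map $F\colon Q\to L$ is an \emph{approximate sup-map} if $F(fag)=fF(a)g$ and, for every $v$ and every family $(a_i)$,
\begin{equation}\label{eq:approx}
\up(v)F\Big(\bigvee_ia_i\Big)\leq\bigvee_iF(va_i),\qquad F\Big(\bigvee_ia_i\Big)\up(v)\leq\bigvee_iF(a_iv).
\end{equation}

\begin{lemma}\label{lem:approx}
Both $m^*\colon Q\to T$ and $\up\colon Q\to E$ are approximate sup-maps.
\end{lemma}

\begin{proof}
Both commute with the actions, by \eqref{eq:supp}, its dual, and (AR1). By duality it remains to prove the first inequality in \eqref{eq:approx}. Put $a=\bigvee_ia_i$.

By the Covering Lemma, $\up(v)m^*(a)$ is a join of elements $x\otimes y$ such that $xy\leq a$ and $xy$ is a right $v$-isometry. Let $f_i=\lambda(xy\wedge a_i)$. Then $\lambda(xy)=\bigvee_if_i$, so $x\otimes y=\bigvee_ix\otimes yf_i$ by \eqref{eq:supp}. Since $xyf_i\leq va_i$, we have $x\otimes yf_i\leq m^*(va_i)$.

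For $\up$, let $w$ be a $v$-isometry and $f_i=\lambda(w\wedge a_i)$. Then $\up(w)\wedge\up(a)\leq\lambda(w\wedge a)=\bigvee_if_i$, and $\up(w)\wedge f_i=\up(wf_i)\leq\up(va_i)$. The inequality follows from (AR6).
\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $F\colon Q\to L$ be an approximate sup-map, and put
\[
\delta_F(a,b)=\bigvee_{vx\leq a}\up(v)F(xb),\qquad F^\circ(c)=\bigvee_{vx\leq c}\up(v)F(x).
\]
\begin{enumerate}
\item $\delta_F$ is a balanced bimorphism. It satisfies $\delta_F(fa,bg)=f\delta_F(a,b)g$ and $\up(a)F(b)\leq\delta_F(a,b)\leq F(ab)$.
\item If $Q$ is firm, then $F^\circ$ is a sup-map, $F^\circ\leq F$, and $F^\circ(fcg)=fF^\circ(c)g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\delta=\delta_F$. If $vx\leq a$ then $\up(v)F(xb)=F(\up(v)xb)\leq F(ab)$, so $\delta(a,b)\leq F(ab)$. If $ww\leq a$ then $\delta(a,b)\geq\up(w)F(wb)\geq\up(w)F(b)$, so $\delta(a,b)\geq\up(a)F(b)$ by (AR6).

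Let $b=\bigvee_ib_i$, $vx\leq a$ and $ww\leq v$. Since $w(wx)\leq a$, the first inequality of \eqref{eq:approx} gives
\[
\up(w)F(xb)\leq\bigvee_i\up(w)F(wxb_i)\leq\bigvee_i\delta(a,b_i).
\]
By (AR6), $\delta$ therefore preserves joins in its second variable. It is clear from the definition that $\delta(a,bg)=\delta(a,b)g$. Also $\delta(a,bc)\leq\delta(ab,c)$, because $vx\leq a$ implies $v(xb)\leq ab$.

Dually, $\delta'(a,b)=\bigvee_{yw\leq b}F(ay)\up(w)$ preserves joins in its first variable, and satisfies $\delta'(fa,b)=f\delta'(a,b)$ and $\delta'(ab,c)\leq\delta'(a,bc)$. Applying (AR2) to $b$ we find
\[
\delta(a,b)=\bigvee_{yw\leq b}\delta(a,y\up(w))\leq\bigvee_{yw\leq b}F(ay\up(w))=\delta'(a,b).
\]
The reverse inequality is dual. So $\delta=\delta'$, and (1) follows.

(2) By firmness there is a sup-map $\Delta$ with $\Delta(ab)=\delta(a,b)$. Every element is a join of products, so $\Delta\leq F$ and $\Delta$ commutes with the actions. By (AR2) and (1),
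\[
\Delta(c)=\bigvee_{vx\leq c}\Delta(\up(v)x)\leq F^\circ(c)\leq\bigvee_{vx\leq c}\delta(v,x)\leq\Delta(c).\qedhere
\]
\end{proof}

\subsection{Firmness and multiplicativity}
We prove the implication from multiplicativity to firmness in the generality needed for Section \ref{s:one}. Call $h\in Q$ \emph{wide} if $hh\leq h$ and $\up(h)=1_E$. The top element is wide. For wide $h$ we have $\up(v)=\up(v\wedge h)$, so in (AR2) one may restrict to $v\leq h$.

\begin{lemma}\label{lem:firm}
Let $Q$ be a multiplicative right approximate restriction quantal frame in which $m^*(fc)=fm^*(c)$. Let $h$ be wide and $G=h^\downarrow$. Then multiplication induces an isomorphism $G\otimes_GQ\to Q$.
\end{lemma}

\begin{proof}
By (AR2), every element of $Q$ is a join of products $kb$ with $k\in G$. Moreover every $k\in G$ is a join of elements $\up(v)x$ with $v,x\in G$ and $vx\leq k$, and so is a join of products of elements of $G$.

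Let $B\colon G\times Q\to M$ be a balanced bimorphism. From $B(k_1k_2f,b)=B(k_1,k_2fb)=B(k_1k_2,fb)$ we see that $\overline{B}(a\otimes b)=B(a\wedge h,b)$ defines a sup-map on $T$. It suffices to show that $B(k,b)=\overline{B}m^*(kb)$. The inequality $\leq$ is clear. Conversely, $m^*(kb)$ is the join of the elements $\up(v)m^*(xb)$ with $v,x$ as above. If $s\in G$ and $st\leq xb$ then
\[
B(\up(v)s,t)\leq B(vs,t)=B(v,st)\leq B(v,xb)=B(vx,b)\leq B(k,b).\qedhere
\]
\end{proof}

\begin{theorem}[Multiplicativity Theorem]\label{th:mult}
An approximate restriction quantal frame is multiplicative if and only if it is firm. In that case $\up$ is a frame map.
\end{theorem}

\begin{proof}
If $Q$ is multiplicative then it is firm, by Lemma \ref{lem:firm} with $h=1$ and the dual of \eqref{eq:supp}.

Let $Q$ be firm. By Lemmas \ref{lem:approx} and \ref{lem:ext} it is enough to show that $m^*\leq(m^*)^\circ$ and $\up\leq\up^\circ$. If $ab\leq c$ then
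\[
a\otimes b=\bigvee_{vx\leq a}\up(v)x\otimes b\leq\bigvee_{vx\leq a}\up(v)m^*(xb)\leq(m^*)^\circ(c).
\]
If $ww\leq c$ then $\up(w)\leq\up^\circ(c)$, so $\up\leq\up^\circ$ by (AR6).
\end{proof}

\section{The Correspondence Theorem}\label{s:corr}

We now prove the part of Theorem \ref{th:int2} that matches firm quantal frames with microtransitive categories.

\subsection{Quantal frames from localic categories}
Let $C$ be a localic category with $d$ and $m$ open. We write $\OO(C)$ for the frame $O(C_1)$ together with $E=O(C_0)$, the maps $d^*$, $r^*$ and $\up=u^*$, and the product $ab=m_!(a\otimes b)$. Thus $\gamma\in ab$ if and only if locally $\gamma=\alpha\beta$ with $\alpha\in a$ and $\beta\in b$.

Associativity, \eqref{eq:based} and (AR4), with $\lambda=d_!$, follow at once from this description. Axiom (AR1) holds because $du=ru=id$, axiom (AR2) expresses the unit laws, and (AR3) is the Frobenius condition for $m$. The right adjoint of $\mu=m_!$ is the inverse image map of $m$. So $\OO(C)$ is multiplicative and $m^*(fcg)=fm^*(c)g$.

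\begin{proposition}\label{prop:OC}
If $d$ and $\sigma$ are open, then $m$ is open and $\OO(C)$ is a right approximate restriction quantal frame. If $C$ is microtransitive, then $\OO(C)$ is a firm approximate restriction quantal frame.
\end{proposition}

\begin{proof}
The map $m$ is $\sigma$ followed by a pullback of $d$, so it is open. To prove (AR5), put $W=\sigma_!(v\otimes1)$. If $\beta\in\up(v)1$ then $(\beta,\beta)=\sigma(ur\beta,\beta)\in W$. Since $W$ is a join of basic opens, $\up(v)1$ is a join of elements $x$ with $x\times x\leq W$.

Take such an $x$, and let $y\leq x$ and $\gamma\in x\lambda(y)$. Locally there is $\beta\in y$ with $d\beta=d\gamma$. Then $(\gamma,\beta)\in W$, so locally $\gamma=\alpha\beta$ with $\alpha\in v$. Hence $\gamma\in vy$, and $x$ is a right $v$-isometry.

If $C$ is microtransitive then the duals of (AR4) and (AR5) hold too. Apply the frame map $\up$ to (AR2), to (AR5) and to its dual. This writes $\up(v)$ as a join of elements $\up(x\wedge y\wedge z\wedge z')$, where $xy\leq v$, $z$ is a right $v$-isometry and $z'$ is a left one. So (AR6) holds. Firmness follows from Theorem \ref{th:mult}.
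\end{proof}

\subsection{Localic categories from quantal frames}
Once multiplicativity is known, the category is built as in \cite{Re,KL,QR}.

\begin{proposition}\label{prop:CQ}
Let $Q$ be a right approximate restriction quantal frame in which $\up$ and $m^*$ are sup-maps and $m^*(fc)=fm^*(c)$. Then $\up,d^*,r^*,m^*$ are the inverse image maps of a localic category $\CC(Q)$ with $d$ and $m$ open, and $\OO(\CC(Q))=Q$.
\end{proposition}

\begin{proof}
Both $\up$ and $m^*$ are frame maps. The equations $du=ru=id$ follow from (AR1). The domain and range of a product are correct because $m^*(1g)=1\otimes1g$ and $m^*(f1)=f1\otimes1$. The unit laws are (AR2). By (AR4), $d$ is open. By (AR3),
\[
\mu((a\otimes b)\wedge m^*(c))=\bigvee_{xy\leq c}(a\wedge x)(b\wedge y)=ab\wedge c,
\]
so $m$ is open and $m_!=\mu$.

Since $\mu$ and $m^*$ are maps of $E$-bimodules, $\mu\otimes id$ is left adjoint to $m^*\otimes id$, and $id\otimes\mu$ to $id\otimes m^*$. Thus $(m^*\otimes id)m^*$ and $(id\otimes m^*)m^*$ are both right adjoint to $a\otimes b\otimes c\mapsto abc$. Hence $m$ is associative.
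\end{proof}

\subsection{Openness of the shear maps}
Axiom (AR5) is only a density statement about the image of $\sigma$. We have to pass from density to openness, as in Effros' theorem \cite{Ef}. Here the Extension Lemma does the work of the Baire category argument.

Let $C$ be a localic category with $d$ and $m$ open, and suppose that $Q=\OO(C)$ satisfies (AR5). The projection $\pi_2\colon C_2\to C_1$ is open, so we may define
\[
a^{-1}c=(\pi_2)_!((a\otimes1)\wedge m^*(c)).
\]
Thus $\beta\in a^{-1}c$ if and only if locally $\alpha\beta\in c$ for some $\alpha\in a$. This operation preserves joins in each variable. The following rules are immediate on points:
\begin{gather*}
(ab)^{-1}c=b^{-1}(a^{-1}c),\qquad(fag)^{-1}c=g(a^{-1}(fc)),\qquad a^{-1}(cf)=(a^{-1}c)f,\\
\lambda(b\wedge a^{-1}c)=\lambda(ab\wedge c),\qquad(a^{-1}c)b\leq a^{-1}(cb),\qquad\lambda(a)b\leq a^{-1}(ab).
\end{gather*}
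Write $z\sim_ay$ if
\[
z\lambda(y')\leq ay'\ \text{ for all }y'\leq y\qquad\text{and}\qquad y\lambda(z')\leq a^{-1}z'\ \text{ for all }z'\leq z.
\]
This relation persists when $z$ and $y$ decrease and when $a$ increases.

\begin{lemma}\label{lem:transl}
If $x\sim_vx$ then $ax\sim_{av}x$ and $x\sim_{va}a^{-1}x$ for every $a$.
\end{lemma}

\begin{proof}
For $y\leq x$ we have $ax\lambda(y)\leq avy$. For $z\leq ax$ we have $\lambda(z)=\lambda(x\wedge a^{-1}z)$, so $x\lambda(z)\leq v^{-1}(a^{-1}z)=(av)^{-1}z$. This proves the first claim.

For $y\leq a^{-1}x$ we have $\lambda(y)=\lambda(ay\wedge x)$, so $x\lambda(y)\leq vay$. For $z\leq x$ we have $(a^{-1}x)\lambda(z)=a^{-1}(x\lambda(z))\leq a^{-1}(v^{-1}z)=(va)^{-1}z$.
\end{proof}

\begin{lemma}\label{lem:symm}
If $Q$ is an approximate restriction quantal frame, then $\up(v)1$ is a join of elements $x$ with $x\sim_vx$.
\end{lemma}

\begin{proof}
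By (AR5) and (AR6) it is enough to prove $x\sim_vx$ when $ww\leq v$ and $x\leq\up(w)1$ is a right $w$-isometry. For $y\leq x$ we have $y\leq wy$, and so $x\lambda(y)\leq wy\leq vy$.

Let $z\leq x$. We must show that $x\lambda(z)\leq v^{-1}z$, and we begin by cutting the left-hand side into small pieces.
\begin{itemize}
\item By (AR2), $z$ is a join of elements $z_1$ with $z_1=z_1\up(t)$ and $z_1t\leq z$ for some $t$.
\item By the dual of (AR5), $x\lambda(z_1)$ is a join of left $t$-isometries $y$.
\item By (AR2), $y$ is a join of elements $\up(a)y_0$ with $ay_0\leq y$. As $y=\up(w)y$, we may take $a\leq w$.
\item By (AR6) and (AR5), $\up(a)y_0$ is a join of right $s$-isometries $y_1\leq\up(s)1$, where $s$ runs over left $a$-isometries.
\end{itemize}
It suffices to show that each such $y_1$ lies below $v^{-1}z$. Put $p=y_1\wedge w^{-1}z_1$ and $f=\rho(p)$.

Since $z_1\lambda(y_1)\leq x\lambda(y_1)\leq wy_1$, we have
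\[
\lambda(p)=\lambda(wy_1\wedge z_1)\geq\lambda(z_1)\wedge\lambda(y_1)=\lambda(y_1).
\]
Hence $y_1=y_1\lambda(p)\leq sp$, and $\rho(y_1)\leq\rho(sp)=\rho(sf)$. As $s$ is a left $a$-isometry,
\[
\rho(y_1)\leq\rho(sf)\wedge\up(s)=\up(\rho(sf)s)\leq\up(sfa)\leq\lambda(fa).
\]
On the other hand $y$ is a left $t$-isometry and $p\leq y$, so
\[
(fa)y_1\leq\rho(p)y\leq pt\leq w^{-1}(z_1t)\leq w^{-1}z.
\]
Therefore $y_1=\lambda(fa)y_1\leq(fa)^{-1}(w^{-1}z)\leq(ww)^{-1}z\leq v^{-1}z$.
\end{proof}

If $h$ is wide, then $h^\downarrow$ inherits the product, the actions of $E$ and the map $\up$. With this \emph{induced structure} it is $\OO(H)$ for an open subcategory $H$ with $H_0=C_0$.

\begin{proposition}\label{prop:open}
Let $h$ be wide, and let $G=h^\downarrow$ be a firm approximate restriction quantal frame under the induced structure. Suppose that for each $v\in G$ the element $\up(v)1$ is a join of elements $x\in Q$ with $x\sim_vx$. Then $\sigma$ is open.
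\end{proposition}

\begin{proof}
Let $L=O(C_1\times_dC_1)$, with $E$ acting by $f(z\times y)g=fz\times gy$. In $L$ we have $z\times y=z\lambda(y)\times y\lambda(z)$. Define $F\colon G\to L$ by
\[
F(a)=\bigvee\{z\times y\colon z\sim_ay\}.
\]

\emph{Step 1: $F$ is an approximate sup-map.} If $z\sim_ay$ then $fz\sim_{fag}gy$. If $z\sim_{fag}y$ then $z\sim_ay$, $z\lambda(y)\leq f1$ and $y\lambda(z)\leq g1$. So $F(fag)=fF(a)g$.

Let $a=\bigvee_ia_i$. By hypothesis $\up(v)F(a)$ is a join of elements $z\times y$ with $z\sim_ay$ and $z\sim_vz$. For these, Lemma \ref{lem:transl} gives
\[
z\times y\leq z\times a^{-1}z=\bigvee_iz\times a_i^{-1}z\leq\bigvee_iF(va_i).
\]
Likewise $F(a)\up(v)$ is a join of elements $z\times y$ with $z\sim_ay$ and $y\sim_vy$, and then $z\times y\leq\bigvee_ia_iy\times y\leq\bigvee_iF(a_iv)$.

By the Extension Lemma, $F^\circ$ is a sup-map commuting with the actions. Hence
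\[
S(a\otimes b)=F^\circ(a)\wedge(1\times b)
\]
defines a sup-map $S\colon G\otimes_EQ\to L$. Let $\sigma_H$ be the restriction of $\sigma$ to $H_1\times_{C_0}C_1$, so that $\sigma_H^*(z\times y)=m^*(z)\wedge(h\otimes y)$.

\emph{Step 2: $S$ is left adjoint to $\sigma_H^*$.} If $z\sim_ay$ then $z\times(y\wedge b)\leq ab\times b$. Since $F^\circ\leq F$, it follows that
\begin{equation}\label{eq:S}
S(a\otimes b)\leq ab\times b.
\end{equation}
This gives $S\sigma_H^*(z\times y)\leq z\times y$, and so $S\sigma_H^*\leq id$.

For $id\leq\sigma_H^*S$ it suffices to show that $a\otimes1\leq\sigma_H^*F^\circ(a)$. By (AR2), used twice in $G$, and by the hypothesis, $a\otimes1$ is a join of elements $\up(v)x\otimes y$ with $v,x,w\in G$, $vxw\leq a$ and $y\sim_wy$. Lemma \ref{lem:transl} gives $\up(v)xy\times y\leq\up(v)F(xw)\leq F^\circ(a)$, and clearly $\up(v)x\otimes y\leq\sigma_H^*(\up(v)xy\times y)$.

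\emph{Step 3: the Frobenius condition.} We have $S(a\otimes b)\wedge(1\times y)=S(a\otimes(b\wedge y))$. So it is enough to show that $S(t)\wedge(z\times1)\leq S(t\wedge m^*(z))$ for $t=a\otimes b$. By (AR2), the left-hand side is the join of the elements $S(\up(v)t)\wedge(z'\times1)$ with $vz'\leq z$. By the Covering Lemma, $\up(v)t$ is a join of elements $x\otimes y$ with $x\leq a$, $y\leq b$ and $xy$ a right $v$-isometry. Put $f=\lambda(xy\wedge z')$. By \eqref{eq:S},
\[
S(x\otimes y)\wedge(z'\times1)\leq S(x\otimes y)\wedge(1\times1f)=S(x\otimes yf).
\]
Since $xyf\leq vz'\leq z$, we have $x\otimes yf\leq t\wedge m^*(z)$. Thus $\sigma_H$ is open.

\emph{Step 4: $\sigma$ is open.} Consider composable triples $(\alpha,\beta,\gamma)$ with $\alpha\in h$. The map $(\alpha,\beta,\gamma)\mapsto(\alpha\beta\gamma,\beta,\gamma)$ is a pullback of $\sigma_H$, and the projection that then forgets $\beta$ is a pullback of $d$. Their composite is open. It equals $\sigma s$, where $s(\alpha,\beta,\gamma)=(\alpha\beta,\gamma)$. As $s$ is a split epimorphism, $\sigma$ is open.
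\end{proof}

\begin{theorem}[Correspondence Theorem]\label{th:corr}
The constructions $\OO$ and $\CC$ are mutually inverse between microtransitive localic categories and firm approximate restriction quantal frames.
\end{theorem}

\begin{proof}
Let $Q$ be firm. By Theorem \ref{th:mult} and Proposition \ref{prop:CQ}, $\CC(Q)$ exists, $d$ is open and $\OO(\CC(Q))=Q$. By Lemma \ref{lem:symm} and Proposition \ref{prop:open} with $h=1$, the map $\sigma$ is open. Dually, $r$ and $\tau$ are open. The other direction is Proposition \ref{prop:OC}, and $\CC(\OO(C))=C$ by construction.
\end{proof}

\section{The Duality Theorem}\label{s:dual}

\subsection{Morphisms}
Let $Q$ and $Q'$ be right approximate restriction quantal frames over $E$ and $E'$. A \emph{lax morphism} is a pair of frame maps $\varphi\colon Q\to Q'$ and $\varphi_0\colon E\to E'$ such that
\[
\varphi(fag)=\varphi_0(f)\varphi(a)\varphi_0(g),\qquad\up\varphi=\varphi_0\up,\qquad\varphi(a)\varphi(b)\leq\varphi(ab).
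\]
As observed in \cite[Theorem 5.14]{Re}, the last condition is equivalent to the inequality $(\varphi\otimes\varphi)m^*\leq m^*\varphi$; this is immediate from the formula for $m^*$. The next lemma turns that inequality into an equality.

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $C$ be a localic category with $d$ and $\sigma$ open. If $p,q\colon X\to C_1$ satisfy $dp=dq$, $rp=rq$ and $p^*\leq q^*$, then $p=q$.
\end{lemma}

\begin{proof}
Let $vx\leq a$. By (AR5), $q^*(\up(v)x)=p^*(\up(v)1)\wedge q^*(x)$ is a join of elements $p^*(y)\wedge q^*(x)$ with $y$ a right $v$-isometry. With $f=\lambda(x\wedge y)$ we have
\[
p^*(y)\wedge q^*(x)\leq p^*(y)\wedge q^*(x\wedge y)\leq p^*(y)\wedge q^*(1f)=p^*(yf)\leq p^*(vx)\leq p^*(a).
\]
By (AR2), $q^*(a)\leq p^*(a)$.
\end{proof}

\begin{proposition}\label{prop:mor}
Let $C$ and $D$ be localic categories with $d$ and $\sigma$ open. Taking inverse images is a bijection from functors $D\to C$ to lax morphisms $\OO(C)\to\OO(D)$.
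\end{proposition}

\begin{proof}
A lax morphism is the same thing as a pair of locale maps $j_1\colon D_1\to C_1$ and $j_0\colon D_0\to C_0$ that commute with $d,r,u$ and satisfy $(m(j_1\times j_1))^*\leq(j_1m)^*$. The maps $m(j_1\times j_1)$ and $j_1m$ have the same composite with $d$, and with $r$. By the Rigidity Lemma they are equal.
\end{proof}

Combining this with Theorem \ref{th:corr} we obtain the following.

\begin{theorem}[Duality Theorem]\label{th:dual}
The category of firm approximate restriction quantal frames and lax morphisms is dually equivalent to the category of microtransitive localic categories and all functors.
\end{theorem}

\subsection{The \'etale setting}
We recall some definitions from \cite{KL}. An \emph{Ehresmann quantal frame} is a quantal frame with a unit $e$ and sup-maps $\lambda,\rho\colon Q\to e^\downarrow$ that fix $e^\downarrow$ pointwise and satisfy $a\lambda(a)=a$, $\lambda(ab)=\lambda(\lambda(a)b)$ and their duals. It is shown there that $af=a\wedge1f$ for $f\leq e$, that $f\mapsto1f$ is a frame map with left adjoint $\lambda$, and dually. The \emph{partial isometries} are, in our terms, the $e$-isometries. One has a \emph{restriction quantal frame} when they are closed under products and have join $1$.

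\begin{proposition}\label{prop:etale}
The approximate restriction quantal frames with a multiplicative unit $e$ are precisely the restriction quantal frames, with $E\cong e^\downarrow$ and $\up(a)=a\wedge e$.
\end{proposition}

\begin{proof}
In a restriction quantal frame (AR1), (AR2) and (AR4) are clear. If $x$ is a partial isometry then $(v\wedge e)x$ is a right $v$-isometry, so Lemma \ref{lem:crit} gives (AR3) and (AR5). The dual axioms hold by symmetry, and for (AR6) take $w=v\wedge e$.

Conversely, let $Q$ be an approximate restriction quantal frame with unit $e$. By \eqref{eq:based} we have $fe=e(fe)=(ef)e=ef$, and multiplying by this element is the action of $f$. Also $\up(w)e\leq w$ for all $w$.

We first show that $\up(e)=1_E$. By (AR2) and (AR6), $e$ is a join of elements $y=\up(w)x$, where $vx\leq e$ and $w$ is a $v$-isometry. Then $y\leq e\up(w)\leq w$, so $\lambda(y)\leq\up(w)$ and $w\lambda(y)\leq vy\leq e$. Applying $\up$ gives $\lambda(y)\leq\up(e)$. Hence $1_E=\lambda(1e)\leq\lambda(e)\leq\up(e)$.

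Now let $y\leq e$. By (AR6) with $v=e$, the element $y$ is a join of elements $y'=\up(w)y$ with $w$ an $e$-isometry. Since $y'\leq\up(w)e\leq w$, we get $y'=\up(w)e\lambda(y')$. So $f\mapsto fe$ is an isomorphism $E\to e^\downarrow$ with inverse $\up$, and $Q$ is an Ehresmann quantal frame. The partial isometries have join $1$ by (AR5) and its dual. They are closed under products by Lemma \ref{lem:cover}(1) and its dual, with $v=w=e$.
\end{proof}

By the Etale Correspondence Theorem of \cite{KL}, the categories $\CC(Q)$ with $Q$ a restriction quantal frame are exactly the \'etale localic categories. This completes the proof of Theorem \ref{th:int2}.

\begin{remark}
The proper $\wedge$-morphisms of \cite{KL} are frame maps that preserve products and the unit, so they are lax morphisms. The duality of \cite{KL} between restriction quantal frames and \'etale categories is therefore the restriction of Theorem \ref{th:dual} to the unital objects and to these morphisms.
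\end{remark}

\section{The Completion Theorem}\label{s:compl}

Here we prove Theorem \ref{th:int3}. The construction is in the spirit of Weil's group chunk theorem. For groups, the uniqueness statement reflects two known facts: localic subgroups are closed \cite{IKPR,Jo}, and localic groups are complete \cite{BV}.

\subsection{Dense quotients}
Let $P$ be an approximate restriction quantal frame. A frame congruence on $P$ is \emph{dense} if $\lambda$ and $\rho$ are constant on its classes. There is a largest dense congruence, namely
\[
a\equiv b\quad\Longleftrightarrow\quad\lambda(a\wedge c)=\lambda(b\wedge c)\ \text{ and }\ \rho(a\wedge c)=\rho(b\wedge c)\ \text{ for all }c.
\]
We call $P$ \emph{reduced} if $\equiv$ is equality. This is a two-sided form of the density axiom for Sambin's overlap algebras; see \cite{Ci}. The next lemma is a version of Pettis' theorem, whose point-free forms are studied in \cite{Ch,Jo}.

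\begin{lemma}\label{lem:pettis}
If $a\equiv a'$ and $b\equiv b'$ then $ab=a'b'$.
\end{lemma}

\begin{proof}
By (AR2) and (AR5), $ab$ is a join of products $xy$, where $xv\leq a$ and $y\leq b$ is a right $v$-isometry. We have $\lambda(y)=\lambda(b'\wedge y)$, so $y\leq vb'$ and $xy\leq ab'$. By symmetry $ab=ab'$, and dually $ab'=a'b'$.
\end{proof}

Let $p\colon P\to Q$ be the quotient by a dense congruence, with right adjoint $p_*$. By Lemma \ref{lem:pettis}, $Q$ inherits the product. We equip it with the frame maps $pd^*$ and $pr^*$ and with $\up_Q=\up p_*$, and call it a \emph{dense quotient} of $P$.

\begin{lemma}\label{lem:quot}
A dense quotient is an approximate restriction quantal frame. It is reduced if and only if it is the quotient by $\equiv$.
\end{lemma}

\begin{proof}
If $p(a)\leq p(1f)$ then $p(a)=p(af)$, and so $\lambda(a)\leq f$. This gives (AR4) and $p_*p(1f)=1f$, and dually. Since $p_*$ preserves meets, (AR1) follows.

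For $v\in Q$ and $x\in P$ we have $\up_Q(v)p(x)=p(\up(p_*v)x)\leq vp(x)$, which is one inequality in (AR2). For the other, apply $p$ to (AR2) in $P$ and use $\up\leq\up_Qp$. Every element below $p(x)$ is $p(y)$ for some $y\leq x$. Hence (AR3) passes to $Q$, and $p$ sends right and left $v$-isometries to right and left $p(v)$-isometries. So (AR5), its dual and (AR6) for $v\in Q$ follow from the same axioms for $p_*v$.

Finally, $p(a)\equiv p(b)$ if and only if $a\equiv b$.
\end{proof}

\subsection{The firm completion}
Let $Q$ be an approximate restriction quantal frame. Put $\hQ=Q\otimes_QQ$, with generators written $a\bx b$. Let $\pi\colon\hQ\to Q$ be the surjection $a\bx b\mapsto ab$; its right adjoint is $\pi_*(c)=\bigvee_{xy\leq c}x\bx y$. Define
\[
\xi\eta=\pi\xi\bx\pi\eta,\qquad f(a\bx b)g=fa\bx bg,\qquad\hu(\theta)=\bigvee\{\up(v)\colon v\bx v\leq\theta\}.
\]
The product is associative and satisfies \eqref{eq:based}, and $\pi$ preserves it and the actions. Since $\up(v)a\bx b\leq va\bx b=v\bx ab$, we have
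\begin{equation}\label{eq:key}
\up(v)\xi\leq v\bx\pi\xi\qquad\text{for all }\xi\in\hQ.
\end{equation}

\begin{proposition}\label{prop:hat}
$\hQ$ is a firm approximate restriction quantal frame, and $\pi$ exhibits $Q$ as a dense quotient of $\hQ$.
\end{proposition}

\begin{proof}
\emph{$\hQ$ is a frame.} As in the proof of Lemma \ref{lem:firm}, $af\bx b=a\bx fb$. So there is a surjective sup-map $q\colon T\to\hQ$ with $q(a\otimes b)=a\bx b$, and $qm^*=\pi_*$. By Lemmas \ref{lem:approx} and \ref{lem:ext}(1) there is a sup-map $\Delta\colon\hQ\to T$, commuting with the actions, with $\Delta(a\bx b)=\delta_{m^*}(a,b)$. By (AR2) we have $id\leq\Delta q$. If $vx\leq a$ then \eqref{eq:key} gives
\begin{equation}\label{eq:inside}
\pi_*(\up(v)xb)=q(\up(v)m^*(xb))\leq v\bx xb\leq a\bx b.
\end{equation}
So $q\Delta\leq id$. Thus $\Delta$ is right adjoint to a surjection, and hence is injective and preserves meets. As it also preserves joins, $\hQ$ is a frame. The actions on $\hQ$ are given by meets with frame maps from $E$, because this is so in $T$.

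\emph{$\pi$ is a frame map.} By \eqref{eq:inside}, $\pi\xi$ is the join of those $c$ with $\pi_*c\leq\xi$. If $\pi_*c\leq\xi$ and $\pi_*c'\leq\eta$ then $c\wedge c'=\pi\pi_*(c\wedge c')\leq\pi(\xi\wedge\eta)$. Hence $\pi\xi\wedge\pi\eta=\pi(\xi\wedge\eta)$.

We now check the axioms, omitting the dual cases.

(AR4) By \eqref{eq:supp}, $\xi=\xi\lambda(\pi\xi)$. So $\lambda\pi$ is left adjoint to $f\mapsto1f$, and $\pi_*(1f)=1f$. The two identities are inherited from $Q$.

(AR1) Clearly $\hu$ preserves binary meets and $\hu\leq\up\pi$. By (AR6) in $Q$ we have $\hu\pi_*=\up$. In particular $\hu(1f)=f$.

(AR2) By \eqref{eq:key}, $\hu(\theta)\xi\leq\up(\pi\theta)\xi\leq\theta\xi$. Conversely, $a\bx b$ is the join of the elements $\hu(\pi_*v)(x\bx b)$ with $vx\leq a$, and $(\pi_*v)(x\bx b)=vx\bx b\leq a\bx b$.

For the remaining axioms we use the following observation. \emph{If $v\bx v\leq\theta$, $\xi=\up(v)\xi$ and $\pi\xi$ is a right $v$-isometry, then $\xi$ is a right $\theta$-isometry.} Indeed, for $\eta\leq\xi$, \eqref{eq:key} gives
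\[
\xi\lambda(\pi\eta)\leq v\bx(\pi\xi)\lambda(\pi\eta)\leq v\bx v(\pi\eta)=vv\bx\pi\eta\leq\theta\eta.
\]

(AR3) and (AR5) Let $v\bx v\leq\theta$. Applying $q$ to the Covering Lemma, we write $\up(v)\xi\eta$ as a join of elements $x\bx y$ with $x\leq\up(v)\pi\xi$, $y\leq\pi\eta$ and $xy$ a right $v$-isometry. Each of these is a right $\theta$-isometry, and equals $(\xi\wedge\pi_*x)(\eta\wedge\pi_*y)$. So Lemma \ref{lem:crit} applies.

(AR6) Let $v\bx v\leq\theta$. By (AR6) and (AR1) in $Q$, the element $\up(v)$ is a join of elements $\up(w)$ with $w\leq v$ a $v$-isometry. Then $\omega=\up(v)(\pi_*w)\up(v)$ is a $\theta$-isometry, $\omega\omega\leq w\bx w\leq\theta$, and $\hu(\omega)=\up(w)$. This gives one inequality in (AR6), and the other follows from (AR1) and (AR2).

\emph{$\hQ$ is firm.} Let $B$ be a balanced bimorphism on $\hQ\times\hQ$. Every element of $\hQ$ is a join of products, and $B(\xi,\eta\zeta)=B(\xi\eta,\zeta)$ depends on $\xi$ only through $\pi\xi$. The dual statement also holds. So $B$ descends to a balanced bimorphism on $Q\times Q$, and therefore factors uniquely through $(\xi,\eta)\mapsto\pi\xi\bx\pi\eta=\xi\eta$.

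The kernel of $\pi$ is dense, since the supports of $\hQ$ are $\lambda\pi$ and $\rho\pi$. We have already seen that $\hu\pi_*=\up$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int3}]
Existence is Proposition \ref{prop:hat}. For uniqueness, let $p\colon P\to Q$ be a dense quotient with $P$ firm. By Lemma \ref{lem:pettis}, $p(a)\bx p(b)\mapsto ab$ defines a sup-map $\hQ\to P$. By firmness of $P$ it has the inverse $ab\mapsto p(a)\bx p(b)$. This isomorphism preserves products and actions, and takes $\pi$ to $p$. It takes $\hu$ to the map $c\mapsto\bigvee\{\up(p_*p(w))\colon ww\leq c\}$. The elements $w$ and $p_*p(w)$ have the same square by Lemma \ref{lem:pettis}, so this map is $\up$ by (AR6).

In view of Lemma \ref{lem:quot}, the assignments $Q\mapsto\hQ$ and $P\mapsto P/{\equiv}$ are mutually inverse, up to isomorphism, between reduced and firm objects. Now apply Theorem~\ref{th:corr}.
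\end{proof}

\begin{remark}
Each join in (AR2)--(AR6) is taken over a first-order definable set, and a map of complete lattices preserves joins exactly when it has a right adjoint. So the reduced objects are those models of a finite two-sorted first-order theory in which $Q$ and $E$ are complete. No tensor product enters their definition.
\end{remark}

\begin{example}
Let $E=\{0,1\}$. Then $a\equiv b$ means $\neg a=\neg b$, so $Q$ is reduced exactly when it is a complete Boolean algebra. Thus a microtransitive localic monoid, and in particular any localic group, is classified by its algebra $Q$ of regular opens, and its frame is $Q\otimes_QQ$.

The topology $Q$ of the additive group $\mathbb{Q}$ is a proper dense quotient of $\OO(\mathbb{R})$. Hence $Q\otimes_QQ\cong\OO(\mathbb{R})$ and $Q$ is not firm. So firmness does not follow from the other axioms.
\end{example}

\section{The groupoid setting}\label{s:gpd}

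Let $Q$ be an involutive quantal frame. Put $E=\{a\colon a\cdot1\leq a\}$ and $\up(v)=\bigvee\{x\colon xx^*\leq v\}$. Protin and Resende call $Q$ an \emph{open quantal frame} if $\up(Q)\subseteq E$ and
\[
b(a\cdot1\wedge c)=(b\wedge1\cdot a^*)c,\qquad(a\cdot1\wedge b)c=a\cdot1\wedge bc,\qquad a=\bigvee\{x\colon xx^*x\leq a\}.
\]
We use the following results of \cite[Section 2]{PR}, with $d$ and $r$ exchanged to fit our conventions.
\begin{itemize}
\item $E=Q\cdot1$ is a subframe of $Q$. The maps $r^*(f)=f$ and $d^*(f)=f^*$ define open locale maps, with direct images $\rho(a)=a\cdot1$ and $\lambda(a)=a^*\cdot1$.
\item $\up$ satisfies (AR1) and (AR2). Moreover $\up(a^*)=\up(a)$ and $\rho(a)\leq\up(aa^*)$.
\item The multiplicative open quantal frames are precisely the quantales $\OO(H)$ of open localic groupoids $H$, and for these the maps above are the inverse images of $r$, $d$ and $u$.
\end{itemize}
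As before, $fa$ and $af$ denote the actions of $E$. The first two displayed identities and the involution give \eqref{eq:based}, (AR4) and its dual.

\begin{lemma}\label{lem:PR}
An open quantal frame is an approximate restriction quantal frame. Moreover, $\up(v)a\otimes b$ is a join of elements $x\otimes y$ with $x\leq\up(v)a$, $y\leq b$ and $(xy)(xy)^*\leq v$.
\end{lemma}

\begin{proof}
The element $\up(v)a$ is a join of elements $z$ with $zz^*\leq v$, and each $z$ is a join of elements $x$ with $xx^*x\leq z$. Since $\lambda(x)\leq\up(x^*x)$, the element $x\otimes b=x\otimes\lambda(x)b$ is a join of elements $x\otimes y$ with $y\leq b$ and $yy^*\leq x^*x$. For these, $xyy^*x^*\leq xx^*xx^*\leq zz^*\leq v$. This proves the second claim.

If $xx^*\leq v$ and $y\leq x$ then $x\lambda(y)\leq x\up(y^*y)\leq xy^*y\leq vy$. So $x$ is a right $v$-isometry. Lemma \ref{lem:crit} now gives (AR3) and (AR5), and the involution gives the dual of (AR5).

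Finally, $\up(v)$ is a join of elements $x$ with $xx^*xx^*\leq v$, as above. For $w=xx^*$ we have $x\leq\up(w)$, $w=w^*$ and $ww\leq v$. So $w$ is a $v$-isometry, and (AR6) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int4}]
The first statement follows from Lemma \ref{lem:PR} and Theorem~\ref{th:mult}. For the second, by Theorem \ref{th:int3} it suffices to show that $C=\CC(\hQ)$ is a groupoid.

The involution $(a\bx b)^*=b^*\bx a^*$ defines a map $i\colon C_1\to C_1$ with $di=r$ and $ri=d$. Let $v\bx v\leq\theta$. By Lemma \ref{lem:PR}, the element $\up(v)1$ of $\hQ$ is a join of elements $\eta$ with $\pi(\eta\eta^*)\leq v$. By \eqref{eq:key}, $\eta\eta^*=\up(v)\eta\eta^*\leq v\bx v\leq\theta$. This shows that $(ur)^*\leq(m\langle id,i\rangle)^*$. By the Rigidity Lemma, $m\langle id,i\rangle=ur$. Thus every arrow has a right inverse, and $C$ is a groupoid.
\end{proof}

\section{The one-sided setting}\label{s:one}

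Our last task is to prove Theorem \ref{th:int5}. We first show that the Multiplicativity Theorem fails under the one-sided axioms.

\begin{example}\label{ex:one}
Let $M=\mathbb{R}\sqcup\mathbb{R}$ be the monoid of translations and constant maps of the line. Its shear map $\sigma$ is open. Intersecting opens of the second summand with $\mathbb{Q}$ respects products, $\lambda$ and $\up$. We obtain a right approximate restriction quantal frame $Q=A\oplus X$, where $A=O(\mathbb{R})$ and $X=O(\mathbb{Q})$, in which $xc=x$ for $x\in X$ and $c\neq0$.

Let $B$ be a balanced bimorphism. For $x\in X$, $a\in A$ and $c\neq0$ we have $B(x,c)=B(x1_X,c)=B(xc,1_X)$ and $B(a,x)=B(a,x1_X)=B(ax,1_X)$. As $A$ is firm, it follows that $Q$ is firm. But $Q$ is not multiplicative. Otherwise the product of the translation by $\sqrt2$ and the constant $0$ would be a rational number lying in every open interval around $\sqrt2$.
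\end{example}

Let $Q$ be a right approximate restriction quantal frame. A wide element $h$ is a \emph{firm core} if the following two conditions hold for $G=h^\downarrow$.
\begin{enumerate}
\item[(FC1)] $G$ is a firm open quantal frame for some involution, and its induced structure is the one described in Section \ref{s:gpd}.
\item[(FC2)] Multiplication induces an isomorphism $G\otimes_GQ\to Q$.
\end{enumerate}
For $k\in G$ put $\rho(k)=\lambda(k^*)$, so that $k=\rho(k)k$ and $\rho(k)\leq\up(kk^*)$. For $w\in G$, the element $h\up(w)$ is the join of those $k\in G$ with $k^*k\leq w$. We let $Q$ act on $T$ by $a\cdot(x\otimes y)=ax\otimes y$.

\begin{lemma}\label{lem:core}
If $Q$ has a firm core then $a\cdot m^*(\bigvee_if_ic_i)\leq\bigvee_i(af_i)\cdot m^*(c_i)$ for all $a,c_i\in Q$ and $f_i\in E$.
\end{lemma}

\begin{proof}
By (AR2), applied to $a$, it is enough to prove that
\[
\up(v)m^*\Big(\bigvee_if_ic_i\Big)\leq\bigvee_i(vf_i)\cdot m^*(c_i).
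\]
As in the proof of Lemma \ref{lem:cover}(2), the left-hand side is a join of elements $s\otimes t$ such that $st\leq\bigvee_if_ic_i$, $t$ is a right $w$-isometry, and $s\vee sw\leq z$ for a right $v$-isometry $z$. In that proof $w$ can be replaced by $(w\wedge h)\wedge(w\wedge h)^*$, which has the same image under $\up$. So we may assume $w=w^*\in G$. We may also assume $t=\lambda(s)t$.

By (AR3) and then (AR2), $st$ is a join of products $xy$, with $x\leq s$ and $y\leq t$, such that for some $i$ and some $w_1\in G$
\[
x=f_ix\up(w_1),\qquad y=\lambda(x)y,\qquad xw_1y\leq c_i.
\]
Hence $\lambda(t)=\lambda(st)$ is the join of the elements $\lambda(y)$, and $t$ lies below the join of the elements $wy=(w\lambda(x))y$. As $\lambda(x)\leq\up(w_1)$, the element $w\lambda(x)$ is a join of elements $k$ with $k^*k\leq w_1$. So it suffices to bound $s\otimes ky$ for such $k$.

We have $xk^*\leq sw\leq z$ and $\lambda(xk^*)=\lambda(k^*)=\rho(k)$. Therefore $s\rho(k)\leq z\lambda(xk^*)\leq vxk^*$. Since $xk^*ky\leq c_i$, we conclude that
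\[
s\otimes ky=s\rho(k)\otimes ky\leq(vf_i)\cdot(xk^*\otimes ky)\leq(vf_i)\cdot m^*(c_i).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one1}
If $Q$ has a firm core, then $\CC(Q)$ exists and its maps $d$ and $\sigma$ are open.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:core}, $\delta(a,b)=a\cdot m^*(b)$ defines a map $G\times Q\to T$ that preserves joins in each variable and satisfies $\delta(a,fb)\leq\delta(af,b)$. We claim that it is balanced. Clearly $\delta(ak,b)\leq\delta(a,kb)$. Conversely, by (AR2), $kb$ is a join of products $lx$ with $l\leq k$ and $l^*lx\leq b$. For these,
\[
\delta(a,lx)\leq\delta(a\rho(l),lx)\leq\delta(all^*,lx)\leq\delta(al,l^*lx)\leq\delta(ak,b).
\]

By (FC2) there is a sup-map $\Delta\colon Q\to T$ with $\Delta(kb)=k\cdot m^*(b)$ for $k\in G$. Every element is a join of such products $kb$, so $\Delta\leq m^*$ and $\Delta(fc)=f\Delta(c)$. Also $kx\otimes y\leq k\cdot m^*(xy)=\Delta(kxy)$, whence $a\otimes y\leq\Delta(ay)$ for all $a$ and $y$. Thus $m^*=\Delta$. The map $\up(a)=\up(a\wedge h)$ preserves joins by Theorem \ref{th:mult} for $G$. So Proposition \ref{prop:CQ} applies.

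The open subcategory defined by $h$ is $\CC(G)$, which by Theorem \ref{th:int4} is a groupoid with inversion $*$. Hence $k^{-1}c=k^*c$ for $k\in G$. If $v\in G$ and $w=v\wedge v^*$, then $\up(w)=\up(v)$ and every right $w$-isometry $x$ satisfies $x\sim_vx$. By (AR5) and Proposition \ref{prop:open}, $\sigma$ is open.
\end{proof}

\begin{proposition}\label{prop:one2}
Let $C$ be a localic category with $d$ and $\sigma$ open. Then the invertible arrows form an open sublocale of $C_1$, and it is a firm core of $\OO(C)$.
\end{proposition}

\begin{proof}
Let $J$ be the locale of composable pairs $(\alpha,\beta)$ with $\alpha\beta=ud\beta$. The projection $(\alpha,\beta)\mapsto\beta$ from $J$ to $C_1$ is the pullback of $\sigma$ along $\beta\mapsto(ud\beta,\beta)$, so it is open. Let $l$ be its image, and let $J'$ be the open sublocale of $J$ on which $\alpha\in l$.

If $(\alpha,\beta)\in J'$ then locally $\alpha$ has a left inverse $\gamma$, and $\gamma=\gamma\alpha\beta=\beta$. So $J'$ consists exactly of the pairs of mutually inverse arrows. The projection $J'\to C_1$ is thus monic as well as open. Since open surjections are regular epimorphisms, it is an isomorphism onto an open sublocale $h$.

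The element $h$ is wide and defines an open groupoid. So (FC1) holds by Theorem~\ref{th:int4}, and (FC2) holds by Lemma \ref{lem:firm}.
\end{proof}

Theorem \ref{th:int5} now follows from Propositions \ref{prop:OC}, \ref{prop:CQ}, \ref{prop:mor}, \ref{prop:one1} and \ref{prop:one2}.

\begin{remark}
If $d$ is \'etale then so are $\sigma$ and $u$. In this case $e=u_!(1)$ is a unit of $\OO(C)$, and it is a firm core because $e^\downarrow\cong E$. So the objects of Theorem \ref{th:int5} include the \'etale categories of \cite{KL}, the source-\'etale localic categories of \cite{CG} with one component, and the open groupoids of \cite{PR,QR}.
\end{remark}

\end{document}
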